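\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\vol}{vol}
\newcommand{\St}{\mathrm{St}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Explicit test functions in the Drinfeld case]{The Langlands-Kottwitz approach in the Drinfeld case: Explicit test functions at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a closed formula for the central test function of Haines and Kottwitz attached to the coweight $(1,0,\ldots,0)$, for all inner forms of general linear groups and all principal congruence subgroups. It extends Scholze's formula for the modular curve to arbitrary rank.
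\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the values of the test function of Haines and Kottwitz in the Drinfeld case, that is, for the coweight $(1,0,\ldots,0)$ of a general linear group, in every rank and at every principal congruence level. In rank two, where the Shimura variety is the modular curve, this was done by Scholze, \cite{Sch1}, Theorem B.

Fix a nonarchimedean local field $F$ whose residue field has $q_F$ elements, and a central division algebra $D$ of dimension $e^2$ over $F$. Let $\OO$ be the ring of integers of $D$ and $\varpi$ a uniformizer, so that $\OO/\varpi\OO$ has $q=q_F^e$ elements. On a first reading one should take $D=F$. Put
\[
G=\GL_d(D)\ ,\quad K=\GL_d(\OO)\ ,\quad K_n=1+\varpi^nM_d(\OO)\quad (n\geq 1)\ ,
\]
and give $K$ volume $1$. For a square matrix $x$ over $D$, let $v(x)$ be the valuation of its reduced norm.

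The Local Langlands Correspondence attaches to an irreducible smooth representation $\pi$ of $G$ a Weil-Deligne representation $\sigma_\pi$ of dimension $de$. Let $\Phi$ be a geometric Frobenius. The semisimple trace of $\Phi^r$ on $\sigma_\pi$ is its trace on the inertia invariants of the underlying representation of the Weil group. For $r\geq 1$ there is an element $Z_r$ of the Bernstein center of $G$ which acts on $\pi$ by
\[
Z_r(\pi)=q_F^{r(de-1)/2}\,\mathrm{tr}^{\mathrm{ss}}(\Phi^r|\sigma_\pi)\ .
\]
The test function of level $K_n$ is the convolution of $Z_1$ with the idempotent of $K_n$, cf. \cite{Haines14}, Section 6; the $Z_r$ with $r>1$ appear after base change. Thus the function is defined by its action on representations, and the problem is to write it down.

Our formula has two ingredients. First, let $x\in M_m(D)$, $0\leq m\leq d$, have elementary divisors $\varpi^{a_1},\ldots,\varpi^{a_m}$, with $a_i\in\mathbb{Z}\cup\{\infty\}$. Put
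\[
\ell_n(x)=\sum_{i=1}^m\min(a_i,n)\ ,\qquad u_n(x)=\#\{i\mid a_i\geq n\}\ ,
\]
and, provided that $u=u_n(x)<d$,
\[
\omega_n(x)=q^{d\,\ell_n(x)}\prod_{i=1}^{u}(1-q^{-i})\prod_{i=1}^{d-1-u}(1-q^i)\ .
\]

Second, a \emph{type} is a sequence $\kk=(k_1,\ldots,k_s)$ of positive integers, of length $s=s(\kk)\geq 0$ and with sum $|\kk|\leq d$. Let $P_\kk\subset G$ be the group of upper triangular block matrices with diagonal blocks of sizes $k_1,\ldots,k_s,d-|\kk|$. For $b\in P_\kk$, let $h(b)$ be the last of these blocks; it is empty if $|\kk|=d$. For $\kk\neq\emptyset$ define a function $\omega_{n,\kk}$ on $G$ by
\begin{itemize}
\item $\omega_{n,\kk}(g)=\omega_n(1-h(b))$ if $g\in bK_n$ with $b\in P_\kk$,
\item $\omega_{n,\kk}(g)=0$ if $g\notin P_\kk K_n$.
\end{itemize}
The choice of $b$ does not matter, by Lemma \ref{Average}. We average over flags:
\[
A_{n,\kk}(g)=[K:(P_\kk\cap K)K_n]\int_K\omega_{n,\kk}(\kappa^{-1}g\kappa)\,d\kappa\ .
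\]
This is a finite sum, because the integrand is invariant under $K_{n'}$ as soon as $n'\geq n$ and $g^{-1}K_{n'}g\subset K_n$. Finally, put $\phi_{n,r}(g)=0$ if $v(g)\neq r$, and
\[
\phi_{n,r}(g)=\sum_{\kk\neq\emptyset}(-1)^{s(\kk)-1}\,\frac{q^{r|\kk|}-1}{q_F^r-1}\,A_{n,\kk}(g)\qquad\text{if } v(g)=r\ .
\]

\begin{thmA} Let $d,n,r\geq 1$.

\emph{(i)} The function $\phi_{n,r}$ has compact support, is $K_n$-biinvariant, and is central in the Hecke algebra $\mathcal{H}(G,K_n)$.

\emph{(ii)} For every irreducible smooth representation $\pi$ of $G$, it acts on $\pi^{K_n}$ as multiplication by $q_F^{r(de-1)/2}\,\mathrm{tr}^{\mathrm{ss}}(\Phi^r|\sigma_\pi)$.

\emph{(iii)} Let $\phi^{\mathrm{geo}}$ be the function on $\GL_d(\mathbb{Q}_{p^r})$ defined in \cite{Sch2} which records the semisimple traces of Frobenius on the nearby cycles at Drinfeld level $p^n$. Then $\phi^{\mathrm{geo}}$ and the function $\phi_{n,1}$ on $\GL_d(\mathbb{Q}_{p^r})$ have the same twisted orbital integrals at all elements with semisimple norm. Both match the function $\phi_{n,r}$ on $\GL_d(\mathbb{Q}_p)$.
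\end{thmA}

The new statements are (i) and (ii), which characterize $\phi_{n,r}$. Part (iii) follows from them by the results of \cite{Sch2}.

As far as we know, explicit formulas were available only in rank two or in depth zero. Scholze's formula is the case $d=2$, $r=1$, $D=F$. It was extended, still for $\GL_2$, by Kottwitz to other filtration subgroups and by Varma to certain symmetric powers, cf. \cite{Haines14}, Section 10.3. In higher rank, the Drinfeld case was treated by Haines at Iwahori level, \cite{Haines01}, and by Haines and Rapoport at pro-$p$ Iwahori level, \cite{HR}; Horn, \cite{Horn}, treats more general groups at the latter level. At deep level, test functions were constructed by Scholze in \cite{Sch2}, and for inner forms by Chi and Haines in \cite{CH}, without a formula for the values of the central function. Commenting on \cite{Sch2} in the introduction of \cite{HR}, Haines and Rapoport write that ``to obtain an explicit expression of this function in the general case seems hopeless''.

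There is a great deal of cancellation in our formula; even the compactness of the support is not visible from it. The next theorem carries out some of this cancellation.

\begin{thmB} \emph{(i)} One has $\phi_{n,r}(g)=0$ unless $gK_n$ contains an element whose reduced characteristic polynomial is integral, with reduction of the form $X^a(X-1)^{de-a}$.

\emph{(ii)} Let $g\in M_d(\OO)$ with $v(g)=1$. Let $L$ be the largest submodule of $(\OO/\varpi^n\OO)^d$ on which $g$ is bijective; it is free, say of rank $d-j$. Then
\[
\phi_{n,1}(g)=\frac{q^j-1}{q_F-1}\sum_{0=W_0\subsetneq W_1\subsetneq\cdots\subsetneq W_s\subseteq L}(-1)^s\,\omega_n\big(1-g\,\big|\,L/W_s\big)\ ,
\]
where the sum runs over all chains of $g$-stable direct summands, with $s\geq 0$.
\end{thmB}

Here we use that for integral $x$, the number $\omega_n(x)$ depends only on $x$ modulo $\varpi^n$. For $d=2$ the sum has one or two terms, and gives the three cases in Scholze's formula, cf. Remark \ref{RankTwo}.

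The proof also gives a meaning to the terms with a fixed value of $|\kk|$. They see the monodromy operator $N$, which the semisimple trace forgets. Let $I_F$ be the inertia group.

\begin{thmC} For $1\leq k\leq d$, let $\phi^{(k)}_{n,r}$ be the function which is equal to $\sum_{|\kk|=k}(-1)^{s(\kk)-1}A_{n,\kk}(g)$ if $v(g)=r$, and to $0$ otherwise.

\emph{(i)} It lies in the Harish-Chandra Schwartz algebra of $G$. For irreducible tempered $\pi$, it acts on $\pi^{K_n}$ by $q_F^{r(de-1)/2}$ times the contribution of the Jordan blocks of $N$ of size $ke$ to $\tr(\Phi^r|\sigma_\pi^{I_F,N=0})$.

\emph{(ii)} If $v(g)=r$, then $\sum_{k=1}^d\phi^{(k)}_{n,r}(g)=\omega_n(1-g)$.
\end{thmC}

The function in (ii) is a regularized power of the reduced norm of $1-g$. Its relation to the usual $L$-factor is what one expects from the local term of Weil's explicit formula, in the form given to it by Burnol, \cite{Burnol}. For us, (ii) is a step towards Theorem B.

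Let us explain the idea. A tempered representation is induced from discrete series representations $\delta_1,\ldots,\delta_l$. Its semisimple trace is a sum over the $\delta_i$, to which only unramified twists of Steinberg representations contribute. Hence in the Plancherel formula one can split off one Steinberg representation $\St_k$, and integrate over all the other $\delta_i$ at once. What remains is the Fourier transform on $\GL_{d-k}(D)$ of the Plancherel density $\mu(\St_k,\cdot)$, and the functional equation of Godement and Jacquet identifies it with a power of the reduced norm of $1-h$. No character of a supercuspidal representation has to be known.

Several ingredients come from elsewhere. The Plancherel formula was used to study the Bernstein center as a space of distributions by Moy and Tadi\'c, \cite{MT}, and Plancherel measures of Levi subgroups are compared for a related purpose by Braverman and Kazhdan, \cite{BK}. The expression of $\mu$ through gamma factors is due to Shahidi, \cite{Shahidi}, cf. also \cite{AP}; we reprove the case we need, by means of Godement sections, in order to have the exact constant for every $D$. Our complex exponent $\lambda$ plays the part of the deformation parameter in \cite{Sch1}, Section 14.

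We do not obtain a formula for general minuscule coweights, nor for other groups. That problem appears to be of a different nature: already for $(1,1,1,0,\ldots,0)$ the test functions determine the semisimple traces on all triple tensor products of irreducible representations of the Weil group. We also do not give an explicit compact set containing the support of $\phi_{n,r}$.

The paper is organized as follows. Section 2 recalls the Bernstein center and the Plancherel formula. Section 3 contains the elementary integral which produces $\omega_n$. Sections 4 and 5 are the core of the argument and prove Theorem A. Section 6 establishes the cancellation behind Theorem B (i) and Theorem C, and Section 7 proves Theorem B (ii).

{\bf Notation}. We write $G_m=\GL_m(D)$, with $G_0$ the trivial group, and use the letters $K$, $K_n$ for all $G_m$. We put $\|x\|=q^{-v(x)}$, the module of $x$ acting on $D^m$. For a compact open subset $U$ of a group, $\eps_U$ is its characteristic function divided by its volume. Further, $f^\vee(g)=f(g^{-1})$, and
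\[
c_m=\prod_{i=1}^m(1-q^{-i})\ ,\qquad C=\prod_{i=1}^{d-1}(1-q^i)\ .
\]

\section{The Bernstein center and the Plancherel formula}

Each space of matrices $M_{a\times b}(D)$ carries the Haar measure for which the integral matrices have volume $1$. This also fixes measures on unipotent radicals. In Sections 2 to 4 we use on $G_m$ the measure $d^\times x=\|x\|^{-m}dx$, for which $K$ has volume $c_m$.

We write $\times$ for normalized induction. A product $\delta_1\times\cdots\times\delta_l$ of unitary discrete series representations is irreducible, and every irreducible tempered representation is such a product, uniquely up to order, \cite{DKV}, \cite{Badulescu}. Its parameter is the sum of the $\sigma_{\delta_i}$, and $\sigma_{\delta_i}$ is the parameter of the Jacquet-Langlands transfer of $\delta_i$, cf. \cite{ABPS}, Section 2.

Let $\St_k$ be the Steinberg representation of $G_k$ and $\St_k(z)$ its twist by $g\mapsto z^{v(g)}$. The parameter of a discrete series representation $\delta$ of $G_k$ is indecomposable, so that it has nonzero inertia invariants only if $\delta=\St_k(z)$ for some $z$. In that case inertia acts trivially, $N$ is a single Jordan block, and the eigenvalues of $\Phi$ are $zq_F^{i-(ke-1)/2}$ for $0\leq i<ke$, the one on $\ker N$ being given by $i=0$.

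\begin{definition} For tempered $\pi=\delta_1\times\cdots\times\delta_l$ and $r\in\mathbb{Z}$, put
\[
z_{k,r}(\pi)=\sum_{i:\ \delta_i\cong\St_k(z_i)}z_i^r\ .
\]
\end{definition}

Then $z_{k,r}(\pi^\vee)=z_{k,-r}(\pi)$. The scalar in Theorem C (i) is $q^{r(d-k)/2}z_{k,r}(\pi)$, and summing a geometric series gives
\begin{equation}\label{SpectralSide}
Z_r(\pi)=\sum_{k=1}^d\frac{q^{rk}-1}{q_F^r-1}\,q^{r(d-k)/2}z_{k,r}(\pi)\ .
\end{equation}

\begin{lem} The scalars $Z_r(\pi)$ come from an element $Z_r$ of the Bernstein center.
\end{lem}

\begin{proof} For any irreducible $\pi$, the representation of the Weil group underlying $\sigma_\pi$ is the sum of those attached to the members of the cuspidal support. Hence $Z_r(\pi)$ is a constant times $\sum z^r$, summed over the unramified characters $z^{v}$ of $D^\times$ in the cuspidal support. This is a regular function on each Bernstein component, and \cite{Bernstein}, Theorem 2.13, applies.
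\end{proof}

Let $\rho$, $\tau$ be irreducible representations of $G_k$, $G_m$, and let $P$, $\overline{P}$ be the upper and lower parabolic subgroups of $G_{k+m}$ with Levi subgroup $G_k\times G_m$. The composite $J_{\overline{P}|P}J_{P|\overline{P}}$ of the standard intertwining operators is a scalar $\mu(\rho,\tau)^{-1}$, a rational function of unramified twists. We use the following properties, \cite{Waldspurger}, IV.3 and V.2. The function $\mu$ is symmetric, it is regular on tempered representations, and it does not change if $\rho$ and $\tau$ are twisted by the same unramified character. It depends only on the cuspidal supports, and $\mu(\rho,\tau_1\times\tau_2)=\mu(\rho,\tau_1)\mu(\rho,\tau_2)$.

\begin{thm}\label{Plancherel} Let $d\pi$ be the Plancherel measure of $G_m$, so that $f(1)=\int\tr\pi(f)\,d\pi$. Let $d\delta$ be its restriction to the discrete series. Then for integrable $\varphi$,
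\[
\int\varphi(\pi)\,d\pi=\sum_{l}\frac 1{l!}\sum_{m_1+\cdots+m_l=m}\int\varphi(\delta_1\times\cdots\times\delta_l)\prod_{i<j}\mu(\delta_i,\delta_j)\,d\delta_1\cdots d\delta_l\ ,
\]
where $m_i\geq 1$ and $\delta_i$ runs over the unitary discrete series of $G_{m_i}$.
\end{thm}

\begin{proof} This is Harish-Chandra's Plancherel formula with the product formula for $\mu$, \cite{Waldspurger}, Th\'eor\`eme VIII.1.1 and Lemme V.2.1. The constants $c(G|M)$ and $\gamma(G|M)$ of that article do not appear here. Indeed, our $\mu$ is the inverse of the function called $j$ there, and near $1$ our Haar measure is the product of the measures on a Levi subgroup and the two opposite unipotent radicals.
\end{proof}

Note that the product $\tr\pi(f)\,d\pi$ does not depend on the Haar measure.

\begin{lem}\label{Mass} On the circle $\{\St_k(z)\mid |z|=1\}$, the measure $d\delta$ is rotation invariant, of total mass $c_k^{-1}\prod_{i=1}^{k-1}(q^i-1)$.
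\end{lem}

\begin{proof} This is the formal degree of the Steinberg representation, cf. \cite{Borel}. By Schur orthogonality, the inverse of the mass is the integral over $\{v(g)=0\}$ of the squared absolute value of the normalized matrix coefficient of a vector fixed by an Iwahori subgroup $I$. That coefficient has absolute value $q^{-l(w)}$ on $IwI$. By Bott's formula the integral is
\[
\vol(I)\sum_{w\in W_{\mathrm{aff}}}q^{-l(w)}=q^{-k(k-1)/2}(1-q^{-1})^k\cdot\frac{1-q^{-k}}{(1-q^{-1})^k}\ ,
\]
whose inverse is the stated number.
\end{proof}

\section{Calculation of a local integral}

Counting sublattices of $\OO^m$ gives the classical formula
\[
\zeta_m(\lambda):=\int_{M_m(\OO)}\|x\|^\lambda dx=\prod_{i=1}^m\frac{1-q^{-i}}{1-q^{-i-\lambda}}\ ,\qquad \operatorname{Re}\lambda>0\ .
\]

\begin{lem}\label{Average} Let $\operatorname{Re}\lambda>0$ and $n\geq 1$. For $x\in M_m(D)$, the average of $\|\cdot\|^\lambda$ over $x+\varpi^nM_m(\OO)$ is
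\[
I_n(x,\lambda)=q^{-\lambda\ell_n(x)}\zeta_{u_n(x)}(\lambda)\ .
\]
For $h\in G_m$, the average of $\|1-h'\|^\lambda$ over $h'\in hK_n$ is $I_n(1-h,\lambda)$. If $u_n(x)<d$, then $I_n(x,\lambda)$ is regular at $\lambda=-d$, and
\[
C\,I_n(x,-d)=\omega_n(x)\ .
\]
\end{lem}

\begin{proof} Multiplying on both sides by elements of $K$ and changing $x$ within its coset, we may assume that $x=\mathrm{diag}(x_1,0)$. Here $x_1$ is diagonal with entries $\varpi^{a_i}$, $a_i<n$, and the zero block has size $u=u_n(x)$. Write $y\in\varpi^nM_m(\OO)$ in blocks $y_{ij}$. Then $x_1+y_{11}\in x_1K_1$, and
\[
\|x+y\|=\|x_1\|\cdot\|y_{22}-y_{21}(x_1+y_{11})^{-1}y_{12}\|\ .
\]
The subtracted term lies in $\varpi^nM_u(\OO)$ and does not involve $y_{22}$. Averaging over $y_{22}$ gives $\|x_1\|^\lambda q^{-nu\lambda}\zeta_u(\lambda)$, which is the first claim.

For $\kappa\in K_n$ we have $\|1-h\kappa\|=\|\kappa^{-1}-h\|$, and $\kappa^{-1}$ is uniformly distributed in $1+\varpi^nM_m(\OO)$. This gives the second claim. The last one follows from $\zeta_u(-d)=c_u\prod_{i=d-u}^{d-1}(1-q^i)^{-1}$.
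\end{proof}

In particular, for a Schwartz function $\Theta$ on $M_m(D)$, the integral $\int\Theta(x)\|x\|^\lambda dx$ is a rational function of $q^{-\lambda}$, regular at $\lambda=-d$ if $m<d$. Integrals against $\|\cdot\|^{-d}$ always denote the value of this rational function.

\section{The Plancherel density: Case of a Steinberg representation}

In this section $d=k+m$ with $k,m\geq 1$. We prove the following formula.

\begin{thm}\label{Kernel} For all $f\in C_c^\infty(G_m)$,
\[
\int\mu(\St_k,\tau)\tr\tau(f)\,d\tau=\frac{\zeta_m(k)}{\zeta_m(-d)}\int_{G_m}f(h)\,\|h\|^{d/2}\,\|1-h\|^{-d}\,d^\times h\ .
\]
\end{thm}

Fix a nontrivial character $\psi$ of $F$. For a Schwartz function $\Theta$ on $M_{a\times b}(D)$, put
\[
\widehat{\Theta}(y)=\int\Theta(x)\psi(\Trd(yx))\,dx\ ,\qquad y\in M_{b\times a}(D)\ .
\]
There is an integer $\alpha$ such that the Fourier transform of the characteristic function of $\OO$ is that of $\varpi^{-\alpha}\OO$. Then Fourier inversion on $M_{a\times b}(D)$ holds with the factor $q^{\alpha ab}$.

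For an irreducible representation $\tau$ of $G_m$ and a Schwartz function $\Theta$ on $M_m(D)$, consider the operators
\[
\mathcal{Z}(\Theta,t)=\int\Theta(x)\|x\|^t\tau(x)\,d^\times x\ ,\qquad \mathcal{Z}^\vee(\Theta,t)=\int\Theta(x)\|x\|^t\tau(x)^{-1}d^\times x\ .
\]
By \cite{GJ}, Theorem 3.3, they converge for large $\operatorname{Re}t$ and are rational in $q^{-t}$, and there is a nonzero rational function $\gamma(\tau,t)$ such that
\begin{equation}\label{FE}
\mathcal{Z}^\vee(\widehat{\Theta},m-t)=\gamma(\tau,t)\,\mathcal{Z}(\Theta,t)\ .
\end{equation}

Let $\tau$ be tempered. Then both integrals converge absolutely for $\operatorname{Re}t>\frac{m-1}2$. Indeed, a matrix coefficient is bounded by a multiple of the spherical function of $1\times\cdots\times 1$, whose integral against $\|x\|^t$ over the integral matrices is $c_m(1-q^{(m-1)/2-t})^{-m}$. In particular $\gamma(\tau,t)$ is regular at $t=m-\frac d2=\frac{m-k}2$. Taking adjoints in \eqref{FE} gives $\mathcal{Z}(\overline{\widehat{\Theta}},m-\bar t)=\overline{\gamma(\tau,t)}\,\mathcal{Z}^\vee(\overline{\Theta},\bar t)$. Since the Fourier transform of $\overline{\widehat{\Theta}}$ is $q^{\alpha m^2}\overline{\Theta}$, a second application of \eqref{FE} shows that
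\begin{equation}\label{Unitary}
\overline{\gamma(\tau,t)}\,\gamma(\tau,m-\bar t)=q^{\alpha m^2}\ .
\end{equation}

\begin{lem}\label{MuGamma} For tempered $\tau$, one has $\mu(\St_k,\tau)=q^{-\alpha md}\,|\gamma(\tau,\tfrac{m-k}2)|^2$.
\end{lem}

\begin{proof} We may replace $\St_k$ by the trivial representation $1$ of $G_k$, which has the same cuspidal support. Put $\tau_\nu=\tau\|\cdot\|^\nu$ and fix a nonzero vector $\xi$ of $\tau$. For Schwartz functions $\Theta$ on $M_{d\times m}(D)$ and $\Psi$ on $M_{m\times d}(D)$, define
\[\begin{aligned}
f'_\Theta(g)&=\|g\|^{-m/2}\int_{G_m}\Theta\Big(g^{-1}\binom 0x\Big)\|x\|^{d/2}\tau_\nu(x)\xi\,d^\times x\ ,\\
f_\Psi(g)&=\|g\|^{m/2}\int_{G_m}\Psi\big((0,y)g\big)\|y\|^{d/2}\tau_\nu(y)^{-1}\xi\,d^\times y\ .
\end{aligned}\]
These are rational in $q^{-\nu}$. The modulus character of $P$ is $(a,h)\mapsto\|a\|^m\|h\|^{-k}$, so a change of variables shows that $f'_\Theta$, resp. $f_\Psi$, lies in the normalized induction of $1\otimes\tau_\nu$ from $\overline{P}$, resp. $P$. We claim that
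\begin{equation}\label{Intertwine}
\begin{aligned}
\gamma(\tau,\nu+\tfrac{m-k}2)\,J_{P|\overline{P}}f'_\Theta&=f_{\widehat{\Theta}}\ ,\\
J_{\overline{P}|P}f_{\widehat{\Theta}}&=q^{\alpha km}\gamma(\tau,\nu+\tfrac d2)\,f'_\Theta\ .
\end{aligned}
\end{equation}
Right translation by $g$ replaces $\Theta$ by $\|g\|^{-m/2}\Theta(g^{-1}\cdot)$ and $\Psi$ by $\|g\|^{m/2}\Psi(\cdot\,g)$, and the Fourier transform intertwines these two actions. Hence it suffices to check \eqref{Intertwine} at $g=1$.

Put $\Theta^\flat(x)=\int\Theta\binom\beta x d\beta$, where $\beta$ runs over $M_{k\times m}(D)$. For large $\operatorname{Re}\nu$ all integrals converge absolutely, and
\[
J_{P|\overline{P}}f'_\Theta(1)=\iint\Theta\binom{-\beta x}{x}\|x\|^{d/2}\tau_\nu(x)\xi\,d\beta\,d^\times x=\mathcal{Z}(\Theta^\flat,\nu+\tfrac{m-k}2)\xi\ .
\]
The Fourier transform of $\Theta^\flat$ is $y\mapsto\widehat{\Theta}(0,y)$, so that $f_{\widehat{\Theta}}(1)=\mathcal{Z}^\vee(\widehat{\Theta^\flat},\frac d2-\nu)\xi$. The first identity is therefore \eqref{FE}.

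In the same way, for large $-\operatorname{Re}\nu$,
\[
J_{\overline{P}|P}f_{\widehat{\Theta}}(1)=\mathcal{Z}^\vee(\Psi^\flat,\tfrac{m-k}2-\nu)\xi\ ,\qquad\Psi^\flat(y)=\int\widehat{\Theta}(\beta',y)\,d\beta'\ .
\]
By Fourier inversion, $\Psi^\flat$ is $q^{\alpha km}$ times the Fourier transform of $\Theta_0(x)=\Theta\binom 0x$. As $f'_\Theta(1)=\mathcal{Z}(\Theta_0,\nu+\frac d2)\xi$, the second identity is again \eqref{FE}.

Some $f'_\Theta$ is nonzero, so \eqref{Intertwine} gives
\[
\mu(1,\tau_\nu)=q^{-\alpha km}\,\gamma(\tau,\nu+\tfrac{m-k}2)\,\gamma(\tau,\nu+\tfrac d2)^{-1}\ .
\]
Now apply \eqref{Unitary} for imaginary $\nu$ and let $\nu$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kernel}] Put $t=\frac{m-k}2$, $\Theta_1=f\|\cdot\|^{-t}$ and $\Theta_2=\eps_{K_{n'}}$ with $n'$ large. Then $\mathcal{Z}(\Theta_1,t)=\tau(f)$, and $\mathcal{Z}(\Theta_2,t)$ is the projection to the $K_{n'}$-invariants.

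The functions $\widehat{\Theta}_i(y)\|y\|^{d/2}$ are square integrable on $G_m$. Their integrals against $\tau(y)^{-1}$ converge absolutely for each tempered $\tau$, and equal $\gamma(\tau,t)\mathcal{Z}(\Theta_i,t)$ by \eqref{FE}. These integrals agree almost everywhere with the $L^2$-Fourier transforms, as one sees by truncating to an exhausting sequence of $K$-biinvariant compact sets. Thus Lemma \ref{MuGamma} and Parseval's formula give
\[
\int\mu(\St_k,\tau)\tr\tau(f)\,d\tau=q^{-\alpha md}\int\widehat{\Theta}_1(y)\overline{\widehat{\Theta}_2(y)}\,\|y\|^k\,dy\ .
\]
For large $n'$ we have $\widehat{\Theta}_2(y)=\psi(\Trd y)$ on the support of $\widehat{\Theta}_1$. Hence $\widehat{\Theta}_1\overline{\widehat{\Theta}_2}$ is the Fourier transform of $\Theta(x)=\Theta_1(1+x)$.

We now use \eqref{FE} for the trivial representation of $G_m$, at the point $-k$. It says that
\[
\int\widehat{\Theta}(y)\|y\|^k\,dy=q^{\alpha md}\frac{\zeta_m(k)}{\zeta_m(-d)}\int\Theta(x)\|x\|^{-d}\,dx\ ;
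\]
the constant is found by inserting the characteristic function of $M_m(\OO)$. Finally, put $h=1+x$ and note that $\Theta_1(h)\,dh=f(h)\|h\|^{d/2}d^\times h$.
\end{proof}

\section{The semisimple trace of Frobenius as a sum over flags}

From now on $K$ has volume $1$ again. For a type $\kk$, let $db$ be the left Haar measure on $P_\kk$ giving $P_\kk\cap K$ volume $1$.

\begin{definition} For $f\in C_c^\infty(G)$ and $\operatorname{Re}\lambda>0$, put
\[
E_\kk(f,\lambda)=\int_K\int_{P_\kk}f(\kappa b\kappa^{-1})\,\|1-h(b)\|^\lambda\,db\,d\kappa\ .
\]
\end{definition}

The empty type is allowed, and gives $E_\emptyset(f,\lambda)=\int_Gf(g)\|1-g\|^\lambda dg$.

\begin{lem}\label{FiniteLevel} One has
\[
E_\kk(\eps_{gK_n},\lambda)=[K:(P_\kk\cap K)K_n]\int I_n(1-h(b_\kappa),\lambda)\,d\kappa\ ,
\]
where the integral is over those $\kappa\in K$ for which $\kappa^{-1}g\kappa K_n$ contains an element $b_\kappa$ of $P_\kk$.
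\end{lem}

\begin{proof} As $K_n$ is normal in $K$, the condition $\kappa b\kappa^{-1}\in gK_n$ means that $b_\kappa$ exists and $b\in b_\kappa(P_\kk\cap K_n)$. On this set $h(b)$ is uniformly distributed in $h(b_\kappa)K_n$. Now use Lemma \ref{Average} and $\vol(P_\kk\cap K_n)/\vol(K_n)=[K:(P_\kk\cap K)K_n]$.
\end{proof}

The integral in the lemma is a finite sum, and the functions $\eps_{gK_n}$ span $C_c^\infty(G)$. Therefore $E_\kk(f,\lambda)$ is rational in $q^{-\lambda}$. It is regular at $\lambda=-d$ if $\kk\neq\emptyset$, and also if $f$ vanishes on $\{v(g)=0\}$. For $0\leq k\leq d$ we put
\[
T_k(f)=C\sum_{|\kk|=k}(-1)^{s(\kk)-1}E_\kk(f,-d)\ ,
\]
where for $k=0$ we assume that $f$ vanishes on $\{v(g)=0\}$. By Lemmas \ref{Average} and \ref{FiniteLevel},
\begin{equation}\label{Values}
\begin{aligned}
T_k(\eps_{gK_n})&=\sum_{|\kk|=k}(-1)^{s(\kk)-1}A_{n,\kk}(g)\qquad(k\geq 1)\ ,\\
T_0(\eps_{gK_n})&=-\omega_n(1-g)\ .
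\end{aligned}
\end{equation}
Write $f_r$ for the product of $f$ with the characteristic function of $\{v(g)=r\}$.

\begin{thm}\label{MainTheorem} For $1\leq k\leq d$, $r\in\mathbb{Z}$ and $f\in C_c^\infty(G)$,
\[
q^{r(d-k)/2}\int z_{k,-r}(\pi)\tr\pi(f)\,d\pi=T_k(f_r)\ .
\]
\end{thm}

\begin{proof} Put $m=d-k$. We compute traces and Plancherel measures with respect to $d^\times g=c_d\,dg$, and apply Theorem \ref{Plancherel}. The function $z_{k,-r}(\delta_1\times\cdots\times\delta_l)$ is a sum of $l$ terms, one for each $\delta_i$, and by symmetry they have the same integral. We keep the first and replace $1/l!$ by $1/(l-1)!$. Then $\delta_1=\St_k(z)$, and with $\tau=\delta_2\times\cdots\times\delta_l$ we have $\prod_{i>1}\mu(\delta_1,\delta_i)=\mu(\St_k(z),\tau)$. The remaining factors make up the Plancherel measure of $G_m$. Hence our integral is
\[
M_k\int_{|z|=1}z^{-r}\int\mu(\St_k(z),\tau)\tr(\St_k(z)\times\tau)(f)\,d\tau\,\frac{dz}{2\pi iz}\ ,
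\]
where $M_k$ is the mass in Lemma \ref{Mass}. Twist $\tau$ by $z^v$. This preserves $d\tau$, removes $z$ from $\mu$, and turns the trace into $\sum_jz^j\tr(\St_k\times\tau)(f_j)$. We are left with
\begin{equation}\label{OneSteinberg}
M_k\int\mu(\St_k,\tau)\tr(\St_k\times\tau)(f_r)\,d\tau\ .
\end{equation}

In the Grothendieck group, $\St_k$ is the sum over all $\kk$ with $|\kk|=k$ of $(-1)^{k-s(\kk)}$ times the space of smooth functions on the corresponding flag variety of $G_k$. Thus $\St_k\times\tau$ is the same signed sum of the unnormalized inductions from $P_\kk$ to $G$ of
\[
b\longmapsto\|b\|^{m/2}\,\|h(b)\|^{-d/2}\,\tau(h(b))\ .
\]
By the usual formula for induced representations, the trace of $f_r$ on such an induction is
\[
c_d\,q^{-rm/2}\tr\int_K\int_{P_\kk}f_r(\kappa b\kappa^{-1})\,\|h(b)\|^{-d/2}\tau(h(b))\,db\,d\kappa\ .
\]
This has the form $\tr\tau(f')$, with $f'\in C_c^\infty(G_m)$ independent of $\tau$. By Theorem \ref{Kernel}, its integral against $\mu(\St_k,\tau)\,d\tau$ is
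\[
c_d\,q^{-rm/2}\,\frac{\zeta_m(k)}{\zeta_m(-d)}\,E_\kk(f_r,-d)\ .
\]
For $m=0$ this holds trivially. Finally,
\[
\frac{\zeta_m(k)}{\zeta_m(-d)}=\frac{c_k}{c_d}\prod_{i=k}^{d-1}(1-q^i)\ ,\qquad\text{so that}\qquad M_k\,c_d\,\frac{\zeta_m(k)}{\zeta_m(-d)}=(-1)^{k-1}C\ .
\]
Therefore \eqref{OneSteinberg} equals $q^{-rm/2}T_k(f_r)$.
\end{proof}

We regard $Z_r$ as a distribution, so that $(Z_r\ast\eps_{K_n})(g)=Z_r(\eps_{gK_n})$. By Fourier inversion on $G$, this number is
\[
\int Z_r(\pi)\tr\big(\pi(g^{-1})\pi(\eps_{K_n})\big)\,d\pi=\int Z_r(\pi^\vee)\tr\pi(\eps_{gK_n})\,d\pi\ .
\]
Hence \eqref{SpectralSide} and Theorem \ref{MainTheorem} show that for all $f\in C_c^\infty(G)$ and $r\geq 1$,
\begin{equation}\label{Distribution}
Z_r(f)=\sum_{k=1}^d\frac{q^{rk}-1}{q_F^r-1}\,T_k(f_r)\ .
\end{equation}

\begin{proof}[Proof of Theorem A] Equations \eqref{Values} and \eqref{Distribution} give
\[
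\phi_{n,r}=Z_r\ast\eps_{K_n}\ .
\]
As $Z_r$ lies in the Bernstein center, (i) and (ii) follow.

In (iii), $\phi^{\mathrm{geo}}$ is the function called $\phi_h$ in \cite{Sch2}, for $h$ the idempotent of $K_n\subset\GL_d(\mathbb{Z}_p)$. Theorem B of \cite{Sch2} states that it matches $Z_r\ast h$, which is $\phi_{n,r}$. Theorem C of \cite{Sch2} states that central elements of the Hecke algebras of level $K_n$ of $\GL_d(\mathbb{Q}_p)$ and $\GL_d(\mathbb{Q}_{p^r})$ match, provided that they act by the same scalar on each tempered $\pi$ with $\pi^{K_n}\neq 0$ and on its base-change lift $\Pi$. By (ii) this applies to $\phi_{n,r}$ and $\phi_{n,1}$, since $\sigma_\Pi$ is the restriction of $\sigma_\pi$. Two functions which match the same function have the same twisted orbital integrals at elements with semisimple norm.
\end{proof}

\section{Cancellation}

Call $g\in G$ regular if its reduced characteristic polynomial is separable, and call the roots of this polynomial the eigenvalues of $g$. Let $|\cdot|$ be the extension to $\overline{F}$ of the normalized absolute value of $F$.

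Let $g$ be regular and let $S$ be the set of irreducible factors of its reduced characteristic polynomial. The $g$-stable $D$-subspaces of $D^d$ correspond to the subsets $I\subset S$; we write $\dim I$ for their dimension. For disjoint $I,J\subset S$, put
\[
w(I,J)=\prod_{x,y}\Big|1-\frac xy\Big|^{-1}\ ,\qquad B(J)=\prod_y|1-y|^{e\lambda}\ ,
\]
where $x$ runs over the roots of the members of $I$, and $y$ over those of $J$.

\begin{lem}\label{Induced} For $\operatorname{Re}\lambda>0$, the distribution $E_\kk(\cdot,\lambda)$ is given by a locally integrable function. At regular $g$ its value is
\[
\sum_{S=I_1\sqcup\cdots\sqcup I_{s+1}}B(I_{s+1})\prod_{i<j}w(I_i,I_j)\ ,
\]
summed over the decompositions with $\dim I_i=k_i$ for $1\leq i\leq s$.
\end{lem}

\begin{proof} This is the change of variables in van Dijk's formula for induced characters, \cite{vanDijk}, applied to the continuous class function $\|1-h(b)\|^\lambda$. The non-regular elements have measure zero in $P_\kk$ and in $G$. Over a regular $g$, the map $(\kappa,b)\mapsto\kappa b\kappa^{-1}$ on $K\times^{P_\kk\cap K}P_\kk$ has one point for each $g$-stable flag. Its Jacobian at that point is $|\det(1-\mathrm{Ad}\,g\,|\,\mathfrak{n})|$, where $\mathfrak{n}$ is the Lie algebra of the unipotent radical of the stabilizer of the flag. The eigenvalues of $\mathrm{Ad}\,g$ on $\mathfrak{n}$ are the quotients $x/y$ which occur in $\prod_{i<j}w(I_i,I_j)$.
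\end{proof}

Put $\Xi(f,\lambda)=\sum_\kk(-1)^{s(\kk)}E_\kk(f,\lambda)$, the empty type included. Call $y\in\overline{F}^\times$ \emph{good} if $|y|>1$ or $|y-1|<1$, and \emph{bad} otherwise. Let $\Omega\subset G$ be the set of elements all of whose eigenvalues are good. It is open and closed, since $\Omega^{-1}$ is the set described in Theorem B (i).

\begin{prop}\label{Cancel} If $f$ vanishes on $\Omega$, then $\Xi(f,\lambda)=0$ identically in $\lambda$.
\end{prop}

\begin{proof} By rationality we may assume that $\operatorname{Re}\lambda>0$, and by Lemma \ref{Induced} we may work with a regular $g$. For $J\subset S$ put
\[
X(J)=\sum_{s\geq 0}(-1)^s\sum_{J=I_1\sqcup\cdots\sqcup I_{s+1}}B(I_{s+1})\prod_{i<j}w(I_i,I_j)\ ,
\]
where $I_1,\ldots,I_s$ are nonempty. The value of $\Xi$ at $g$ is $X(S)$. As $w$ is multiplicative in each variable, separating $I_1$ gives
\begin{equation}\label{Recursion}
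\sum_{J'\subset J}w(J\setminus J',J')\,X(J')=B(J)\ .
\end{equation}

The roots of a member of $S$ are all good or all bad. We show by induction on $\#J$ that $X(J)=0$ if $J$ has a bad member. A bad $x$ satisfies $|x|\leq 1$ and $|1-x|=1$, and hence $|1-x/y|=1$ for every good $y$. Let $J_0\subsetneq J$ be the set of good members. Then $B(J)=B(J_0)$, and $w(J\setminus J',J')=w(J_0\setminus J',J')$ for $J'\subset J_0$. By induction, the only terms which can be nonzero in \eqref{Recursion} are those with $J'=J$ or $J'\subset J_0$. The latter add up to $B(J_0)$, by \eqref{Recursion} for $J_0$. Thus $X(J)+B(J_0)=B(J)$, and $X(J)=0$.
\end{proof}

Let $r\geq 1$ and let $f$ be supported on $\{v(g)=r\}$. Since $v\leq 0$ on $\Omega$, the proposition gives
\begin{equation}\label{SumZero}
\sum_{k=0}^dT_k(f)=-C\,\Xi(f,-d)=0\ .
\end{equation}
Hence \eqref{Distribution} can be rewritten as
\begin{equation}\label{SecondForm}
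Z_r(f)=\frac 1{q_F^r-1}\sum_{k=0}^dq^{rk}\,T_k(f)\ .
\end{equation}

\begin{proof}[Proof of Theorem B (i)] Keep $f$ as above. Apply Theorem \ref{MainTheorem} to $(f,r)$ and to $(f^\vee,-r)$. The substitution $\pi\mapsto\pi^\vee$ shows that the two integrals are equal, so that
\[
q^{rk}\,T_k(f)=q^{rd}\,T_k(f^\vee)
\]
for $k\geq 1$. The same holds for $k=0$, because $E_\emptyset(f^\vee,\lambda)=q^{r\lambda}E_\emptyset(f,\lambda)$. Now \eqref{SecondForm} becomes
\[
Z_r(f)=\frac{C\,q^{rd}}{1-q_F^r}\,\Xi(f^\vee,-d)\ .
\]
By Proposition \ref{Cancel}, this vanishes for $f=\eps_{gK_n}$ unless $gK_n$ meets $\Omega^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem C] The operators $q^{r(d-k)/2}z_{k,r}(\pi)\pi(\eps_{K_n})$ vanish outside finitely many components of the tempered dual. They depend smoothly on the unitary twists of the $\delta_i$ and are compatible with isomorphisms between the induced representations. By \cite{Waldspurger}, Th\'eor\`emes VII.2.5 and VIII.1.1, they form the Fourier transform of a Schwartz function, which is given by the inversion formula. Its value at $g$ is therefore
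\[
q^{r(d-k)/2}\int z_{k,-r}(\pi)\tr\pi(\eps_{gK_n})\,d\pi\ .
\]
This is $\phi^{(k)}_{n,r}(g)$ by Theorem \ref{MainTheorem} and \eqref{Values}, which proves (i). Part (ii) is \eqref{SumZero} for $f=\eps_{gK_n}$, again by \eqref{Values}.
\end{proof}

\section{Explicit determination of $\phi_{n,1}$ on integral matrices}

In this section we prove Theorem B (ii). Let $g\in M_d(\OO)$ with $v(g)=1$. Both sides of the formula are invariant under conjugation by $K$. By Fitting's lemma we may therefore assume that $g=\mathrm{diag}(g_0,h)$, where $g_0\in M_j(\OO)$ is nilpotent modulo $\varpi$ and $h\in\GL_{d-j}(\OO)$. Then $L=(\OO/\varpi^n\OO)^{d-j}$, with $g$ acting as $h$.

Put $Y(f,\lambda)=\sum_\kk(-1)^{s(\kk)}q^{|\kk|}E_\kk(f,\lambda)$, the empty type included. By \eqref{SecondForm},
\begin{equation}\label{ViaY}
\phi_{n,1}(g)=\frac C{1-q_F}\,Y(\eps_{gK_n},-d)\ .
\end{equation}
Let $\Xi'$ be the distribution $\Xi$ for the group $G_{d-j}$. For $\operatorname{Re}\lambda>0$ we regard $Y$ and $\Xi'$ as functions, by Lemma \ref{Induced}.

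\begin{lem}\label{Telescope} Let $g'\in G$ be regular with $v(g')=1$. Assume that it is conjugate to an upper triangular block matrix whose diagonal blocks are a topologically nilpotent element of $G_j$ and an element $h'\in\GL_{d-j}(\OO)$. Then for $\operatorname{Re}\lambda>0$,
\[
Y(g',\lambda)=(1-q^j)\,\Xi'(h',\lambda)\ .
\]
\end{lem}

\begin{proof} The reduced characteristic polynomial $R$ of the first block is an Eisenstein polynomial, hence irreducible. So $S=\{R\}\sqcup S'$, where $S'$ belongs to $h'$. The eigenvalues of $h'$ are units, so that for $I\subset S'$
\[
w(\{R\},I)=1\ ,\qquad w(I,\{R\})=q^{-\dim I}\ ,\qquad B(\{R\})=1\ .
\]
Fix a decomposition $S'=I_1\sqcup\cdots\sqcup I_{s+1}$ occurring in $\Xi'(h',\lambda)$, and put $d_i=\dim I_1+\cdots+\dim I_i$. The decompositions of $S$ which induce it are obtained by inserting $R$, in one of three ways. The resulting term of $Y$ is the given term of $\Xi'$ multiplied by
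\begin{itemize}
\item $q^{d_s}q^{-d_s}=1$, if $R$ is added to $I_{s+1}$;
\item $q^{d_s+j-d_{i-1}}$, if $R$ is added to $I_i$, $1\leq i\leq s$;
\item $-q^{d_s+j-d_i}$, if $\{R\}$ is a new part placed just before $I_{i+1}$, $0\leq i\leq s$.
\end{itemize}
These factors add up to $1-q^j$.
\end{proof}

\begin{lem}\label{Descent} One has $Y(\eps_{gK_n},\lambda)=(1-q^j)\,\Xi'(\eps_{hK_n},\lambda)$.
\end{lem}

\begin{proof} We may assume that $\operatorname{Re}\lambda>0$. Write $g'\in gK_n$ in blocks $g_{11},g_{12},g_{21},g_{22}$. Under the Haar measure they are independent, and $g_{22}$ is uniformly distributed in $hK_n=h+\varpi^nM_{d-j}(\OO)$. Moreover $g_{11}\equiv g_0$ and $g_{12},g_{21}\equiv 0$ modulo $\varpi^n$.

Fix $g_{11},g_{12},g_{21}$. For $h'\in hK_n$, the map $\eta\mapsto\eta g_{11}-h'\eta$ is an automorphism of $\varpi^aM_{(d-j)\times j}(\OO)$ for every $a$, because $g_{11}$ is topologically nilpotent and $h'$ is invertible. Hence
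\[
\eta g_{11}-h'\eta=g_{21}
\]
has a unique integral solution $\eta=\eta(h')$, and $h'_1\equiv h'_2$ modulo $\varpi^a$ implies $\eta(h'_1)\equiv\eta(h'_2)$ modulo $\varpi^a$. As $g_{12}\equiv 0$ modulo $\varpi^n$, the map
\[
h'\longmapsto g_{22}=h'+\eta(h')g_{12}
\]
is an isometry of the compact set $hK_n$ into itself. It is therefore a bijection which preserves the measure. With this parametrization,
\[
\begin{pmatrix}1&0\\-\eta&1\end{pmatrix}g'\begin{pmatrix}1&0\\\eta&1\end{pmatrix}=\begin{pmatrix}g_{11}+g_{12}\eta&g_{12}\\0&h'\end{pmatrix}\ .
\]
Thus Lemma \ref{Telescope} applies to almost all $g'\in gK_n$, with $h'$ uniformly distributed in $hK_n$. Averaging gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem B (ii)] We apply Lemma \ref{FiniteLevel} to the group $G_{d-j}$ and the element $h$ of its maximal compact subgroup $K$. The set $K/(P_\kk\cap K)K_n$ is the set of chains of direct summands of $L$ of type $\kk$, and $\kappa^{-1}h\kappa K_n$ meets $P_\kk$ exactly when the chain given by $\kappa$ is stable under $h$. Hence
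\[
\Xi'(\eps_{hK_n},\lambda)=\sum_{0=W_0\subsetneq\cdots\subsetneq W_s\subseteq L}(-1)^s\,I_n\big(1-h\,\big|\,L/W_s,\ \lambda\big)\ ,
\]
summed over the $h$-stable chains. Each term is regular at $\lambda=-d$, as $d-j<d$. The result now follows from \eqref{ViaY}, Lemma \ref{Descent} and the last assertion of Lemma \ref{Average}.
\end{proof}

\begin{rem}\label{RankTwo} Let $d=2$ and $D=F$, so that $C=1-q$. If $v(\tr g)\geq 1$, then $L=0$ and $\phi_{n,1}(g)=(q-1)(-1-q)$. Otherwise $L$ has rank one, $h$ is the unit eigenvalue of $g$, and $\phi_{n,1}(g)=\omega_n(1-h)-C$. With $\ell=v(1-h)$, this is $(q-1)(1-q^{2\ell})$ if $\ell<n$, and $(q-1)(1+q^{2n-1})$ if $\ell\geq n$. These are the values of Scholze's function on integral matrices, multiplied by $q-1$; the factor is the volume given to $K$ in \cite{Sch1}.
\end{rem}

\end{document}
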